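\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\Q{{\bf H}}
\def\E{{\cal E}}
\def\<{\langle}
\def\>{\rangle}
\def\ep{\epsilon}
\def\Im{{\rm Im}}
\def\psum{\sideset{}{'}\sum}
\def\hb{\hfill\vrule height0.18cm width0.14cm\medskip}

\title{The sharp upper bound for the Morse index of\\ spatial central configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Morse index of central configurations of the Newtonian $n$-body problem in $\R^d$. In the plane it is at most $n-2$ by a theorem of Palmore, and Moeckel asked for a corresponding bound in the nonplanar case. We prove that every non-collinear central configuration in $\R^3$ has index at most $2n-5$, and that nondegenerate nonplanar configurations attain this value for every large $n$. For $d\ge4$ the analogous bound fails by an arbitrarily large amount. The upper bound comes from an average over the quaternion units. The examples are built from infinitesimal masses whose mutual attraction survives in the limit.
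\end{abstract}

\section{Introduction and main results}

Consider $n\ge3$ bodies with masses $m_1,\ldots,m_n>0$ and positions $q_1,\ldots,q_n\in\R^d$, $d\ge2$. They move according to
\[
m_i\ddot q_i=\frac{\partial U}{\partial q_i},\qquad U(q)=\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad r_{ij}=|q_i-q_j|.
\]
A collision-free configuration $a$ is {\it central} if $\frac{\partial U}{\partial q_i}(a)+\lambda m_ia_i=0$ for all $i$ and some $\lambda>0$. Up to dilation, these are the critical points of $U$ on the ellipsoid
\[
\E=\Big\{q\in(\R^d)^n\ \Big|\ \sum m_iq_i=0,\ \ \sum m_i|q_i|^2=1\Big\}.
\]
The Hessian of $U|_\E$ at $a$ is the restriction to $T_a\E$ of
\begin{equation}\label{hess}
H(\xi)=\lambda\sum_im_i|\xi_i|^2+D^2U(\xi),\qquad
D^2U(\xi)=\sum_{i<j}\frac{m_im_j}{r_{ij}^3}\Big(3\<u_{ij},\xi_i-\xi_j\>^2-|\xi_i-\xi_j|^2\Big),
\end{equation}
where $u_{ij}=(a_i-a_j)/r_{ij}$. The number $\phi^-(a)$ of its negative eigenvalues is the {\it Morse index}, and the number $\phi^+(a)$ of its positive eigenvalues is the {\it coindex}. The kernel contains the infinitesimal rotations, and $a$ is {\it nondegenerate} if it contains nothing else.

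For collinear configurations, an argument of Conley (see \cite{Pac}, \cite{Moe2}) gives
\begin{equation}\label{coll}
\phi^+(a)=n-2,\qquad \phi^-(a)=(d-1)(n-2).
\end{equation}
For $d=2$, Palmore \cite{Pal} showed that this is the extreme case: every central configuration has $\phi^+(a)\ge n-2$, and hence $\phi^-(a)\le n-2$. His proof compares a variation with its rotation through a right angle. For recent work on the planar Hessian see \cite{San}.

Much less is known in space. The Hessian normal to a planar configuration was studied in \cite{Pac}, \cite{Moe1} and \cite{MS}, and Morse theory was applied in higher dimensions in \cite{Pac}, \cite{Mer} and \cite{AP}. To our knowledge, the only general restriction on the index in $\R^3$ has been that $U|_\E$ has no local maximum (see \cite{Moe1}, \cite{Moe2}). Among the open problems in \cite{Moe2}, Moeckel asks whether Palmore's bound has a counterpart for nonplanar configurations. Our first result answers this in $\R^3$.

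\begin{theorem}\label{T1}
For all positive masses, every central configuration $a$ in $\R^3$ satisfies $\phi^+(a)\ge n-2$. Consequently, if $a$ is not collinear, then
\[
\phi^-(a)\le 2n-5 .
\]
In particular, the collinear configurations are the only ones with the maximal index $2n-4$.
\end{theorem}

To decide whether the bound is sharp, and whether it persists for $d\ge4$, we need configurations whose Hessian can be computed. Xia \cite{Xia} constructed central configurations with many small masses; see also \cite{MZ}. Zhou \cite{Zh} studied the linearized equations when two small masses tend to the same Lagrangian point. Their mutual attraction does not vanish in the limit, and the equations split into known parts and one essential part. In his non-convex case the essential Hessian has one positive and one negative eigenvalue.

We too use small masses, but many of them, lined up between two larger bodies. The Hessian splits again, and each small mass contributes exactly one positive direction. We tune the masses so that their total tends to zero while their mutual attraction is still felt by the two ends.

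To describe the limit, call a function
\begin{equation}\label{net}
W_0(x)=\frac12\sum_{i=1}^{n_0}w_i|x_i|^2+\sum_{1\le i<j\le n_0}\frac{c_{ij}}{|x_i-x_j|},\qquad w_i\ge0,\quad c_{ij}\ge0,
\end{equation}
a {\it network} of $n_0$ points. If $c_{ij}>0$, the segment $[x_i,x_j]$ is a {\it link}. A collision-free critical point is {\it regular} if

(R1) its points affinely span $\R^d$;

(R2) the kernel of the Hessian consists of the infinitesimal rotations;

(R3) no link contains a third point, and two links meet at most in a common end.

\noindent For any function $W$ with a given critical point, $p(W)$ denotes the number of positive eigenvalues of its Hessian there. The reduction is as follows.

\begin{theorem}\label{T2}
Let $W_0$ be a network of $n_0$ points with at least one link, and suppose that it has a regular critical point. Then for every sufficiently large $n$ there are $n$ positive masses with a nondegenerate central configuration $a$ which spans $\R^d$ and satisfies
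\[
\phi^+(a)=n-n_0+p(W_0)-d-1 .
\]
\end{theorem}

\begin{remark}\rm
In a network, the $c_{ij}$ are not tied to the $w_i$, and weightless points may be held by links of any strength. Theorem \ref{T2} converts this freedom into Newtonian examples without changing the difference between the coindex and the number of bodies.
\end{remark}

With two explicit networks we obtain the remaining results.

\begin{theorem}\label{T3}
For every sufficiently large $n$ there are $n$ positive masses with a nondegenerate nonplanar central configuration in $\R^3$ of Morse index $2n-5$.
\end{theorem}

\begin{theorem}\label{T4}
Let $d\ge4$ and $K\ge1$. For every sufficiently large $n$ there are $n$ positive masses with a nondegenerate central configuration $a$ which spans $\R^d$ and satisfies
\[
\phi^+(a)=n-2-K,\qquad \phi^-(a)=(d-1)(n-2)-\binom{d-1}2+K .
\]
\end{theorem}

Thus, for large $n$, the sharp upper bound for the index of a nonplanar central configuration in $\R^3$ is $2n-5$. Moreover, the inequality $\phi^+\ge n-2$ holds for all $n$ and all masses if and only if $d\le3$.

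\begin{remark}\rm
Some lower bound on $n$ is needed in Theorem \ref{T3}, since for $n=4$ the only nonplanar central configuration is the regular tetrahedron, of index $0$. We do not compute the threshold, nor the exact nonplanar maximum below it. For $d\ge4$ we do not determine the least possible coindex.
\end{remark}

The paper has four more sections. In Section 2 we prove Theorem \ref{T1} and recall some elementary reductions. Section 3 treats a chain of small masses and proves Theorem \ref{T2}. Theorems \ref{T3} and \ref{T4} are proved in Sections 4 and 5.

\section{The Hessian at a central configuration}

\subsection{Four useful maps}

In the plane, the Hessian is conveniently split into its complex linear and antilinear parts, as in Section 2.1 of \cite{Zh}. In space we use the quaternions $\Q$ instead. Averaging a Hessian over the quaternion units is a familiar operation in the theory of quaternionic plurisubharmonic functions \cite{Al}.

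Identify $\R^3$ with $\Im\,\Q$, and let $e_0=1,e_1,e_2,e_3$ be the standard units. Define real linear maps $\Theta_\nu:\Q\to\R^3$ by
\[
\Theta_\nu(h)=\Im(he_\nu),\qquad \nu=0,1,2,3 .
\]

\begin{lemma}\label{quat}
For every $h\in\Q$ and every unit vector $u\in\R^3$,
\[
\sum_\nu\<u,\Theta_\nu(h)\>^2=|h|^2,\qquad \sum_\nu|\Theta_\nu(h)|^2=3|h|^2 .
\]
\end{lemma}

{\bf Proof.} The four quaternions $he_\nu$ are orthogonal and have length $|h|$. Since $u$ is imaginary, $\<u,\Theta_\nu(h)\>=\<u,he_\nu\>$, and the first formula is Parseval's identity. Summing it over $u=e_1,e_2,e_3$ gives the second. \hb

\subsection{The upper bound}

{\bf Proof of Theorem \ref{T1}.} For $f\in\Q^n$ put $\xi^\nu(f)=(\Theta_\nu(f_1),\ldots,\Theta_\nu(f_n))$. Applying Lemma \ref{quat} to $h=f_i-f_j$ and $u=u_{ij}$ in each term of (\ref{hess}), we find $\sum_\nu D^2U(\xi^\nu(f))=0$. Therefore
\begin{equation}\label{avg}
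\sum_{\nu=0}^3H(\xi^\nu(f))=3\lambda\sum_im_i|f_i|^2 .
\end{equation}
Let $Y\subset\Q^n$ be the real subspace defined by
\[
\sum_im_if_i=0,\qquad \sum_im_i\<a_i,\Theta_\nu(f_i)\>=0\quad(\nu=0,1,2,3).
\]
These are eight real equations, so $\dim Y\ge4(n-2)$. For $f\in Y$, each $\xi^\nu(f)$ lies in $T_a\E$.

Consider the form $H\oplus H\oplus H\oplus H$ on $(T_a\E)^4$. It has exactly $4\phi^+(a)$ positive eigenvalues. By (\ref{avg}), the map $f\mapsto(\xi^0(f),\ldots,\xi^3(f))$ embeds $Y$ as a subspace on which this form is positive definite. Hence $4\phi^+(a)\ge4(n-2)$.

If $a$ is not collinear, the rotations give three independent vectors in the kernel. As $\dim\E=3n-4$, we get $\phi^-(a)\le(3n-4)-3-(n-2)=2n-5$. The last assertion follows from (\ref{coll}). \hb

\subsection{Elementary reductions}\label{elem}

We shall use the following standard facts.

(a) A central configuration $a\in\E$ is a critical point of $W=\frac\lambda2\sum m_i|x_i|^2+U$ on $(\R^d)^n$, with Hessian $H$. Conversely, every critical point of such a $W$ is central. The translations, the line $\R a$ and $T_a\E$ are mutually $H$-orthogonal, and $H$ is positive on the first two. Thus
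\begin{equation}\label{pphi}
p(W)=\phi^+(a)+d+1 ,
\end{equation}
and $a$ is nondegenerate exactly when (R2) holds.

(b) Rotations act freely near a configuration spanning $\R^d$. We may therefore restrict an invariant function to a slice transverse to the orbits. On the slice, (R2) becomes ordinary nondegeneracy. So a regular critical point persists, with the same $p$, under invariant perturbations that are $C^2$-small near it.

(c) Suppose $z(x)$ is a smooth family of nondegenerate critical points of $F(x,\cdot)$. Then $\hat F(x)=F(x,z(x))$ has gradient $F_x$ and Hessian $F_{xx}-F_{xz}F_{zz}^{-1}F_{zx}$. A critical point of $\hat F$ gives one of $F$ with the same nullity, and $p(F)=p(\hat F)+p(F(x,\cdot))$.

(d) Suppose $F$ has a manifold $Z$ of critical points, along which the kernel of the Hessian is $TZ$, and $G|_Z$ has a nondegenerate critical point. Then for small $\ep>0$ the function $F+\ep G$ has a nondegenerate critical point nearby, with $p(F+\ep G)=p(F)+p(G|_Z)$. Indeed, eliminating the normal variables by (c) leaves a constant plus $\ep G|_Z+O(\ep^2)$.

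\section{A chain of small masses}

\subsection{The choice of the masses}\label{choice}

Fix $m_1,m_2,c,A>0$ and $\ep_0\in(0,\frac12]$. Throughout this section $N$ is large. Until Section \ref{red}, the constants in $O(\cdot)$ depend only on these fixed numbers and on $d$.

Place masses $\mu_0=m_1$ and $\mu_{N+1}=m_2$ at $z_0=(0,0)$ and $z_{N+1}=(1,0)$ in $\R\times\R^{d-1}$. Place masses $\mu_1=\cdots=\mu_N=\mu$ at points $z_i=(s_i,v_i)$, and now write $r_{ij}=|z_i-z_j|$. A prime denotes summation over $0\le i<j\le N+1$ with the pair $(0,N+1)$ left out. The energy of the chain is
\[
E(z)=\psum\frac{\mu_i\mu_j}{r_{ij}} .
\]
On the set where $v=0$ and $0<s_1<\cdots<s_N<1$, the function $E$ attains its minimum at some $s^0$. By symmetry, $(s^0,0)$ is critical in all variables. The minimum value increases continuously from $0$ to $\infty$ with $\mu$, and {\it we choose $\mu$ so that it equals $c$}.

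Since $\sum_{i=1}^{N-j}(s^0_{i+j}-s^0_i)\le j$, the Cauchy--Schwarz inequality gives the familiar logarithmic bound
\[
c\ \ge\ \mu^2\sum_{j=1}^{N-1}\frac{(N-j)^2}{j} .
\]
So the total small mass satisfies
\begin{equation}\label{M}
M:=N\mu=O\big((\log N)^{-1/2}\big),\qquad\text{and}\qquad \psum\mu_i\mu_j=O(M).
\end{equation}

Put $h_k=s_{k+1}-s_k$. We call $z$ {\it admissible} if $h_k>0$ and $|v_{k+1}-v_k|\le\ep_0h_k$ for $0\le k\le N$. All its points then lie in the compact convex set $\Omega=\{|v|\le\ep_0\min(s,1-s)\}$. For $i<j<l$, the angle between $z_j-z_i$ and $z_l-z_j$ is less than $\pi/3$, so that
\begin{equation}\label{mono}
r_{il}\ge r_{jl}+\tfrac12r_{ij},\qquad r_{il}\ge r_{ij}+\tfrac12r_{jl}.
\end{equation}
Let $G$ be any function, smooth near $\Omega$, with $|\nabla G|\le A$ and $\|D^2G\|\le A$ on $\Omega$. Put
\[
E_G(z)=E(z)+\mu\sum_{i=1}^NG(z_i).
\]
Our aim is the following statement.

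\begin{proposition}\label{chain}
Every admissible critical point $z$ of $E_G$ has these properties.

(i) $|v_{k+1}-v_k|=O(M^{1/4})\,h_k$ for all $k$, and $E(z)=c+O(M^{1/2})$.

(ii) It is nondegenerate, and $p(E_G)=N$.

(iii) The inverse of the Hessian has Euclidean operator norm $O(1/\mu)$.
\end{proposition}

\subsection{Estimates at a critical point}

Fix an admissible critical point $z$, and let $\kappa_{ij}=\mu_i\mu_j/r_{ij}^3$. For real sequences $u,w$ indexed by $0,\ldots,N+1$, define
\begin{align*}
(Lu)_i&=\sum_{j\ne i}\frac{\mu_j(u_i-u_j)}{r_{ij}^3}\quad(1\le i\le N),\\
Q(u,w)&=\psum\kappa_{ij}(u_j-u_i)(w_j-w_i),\\
F_k(u)&=\psum_{i\le k<j}\kappa_{ij}(u_j-u_i)\quad(0\le k\le N).
\end{align*}
Directly from the definitions,
\begin{equation}\label{flux}
F_k(u)-F_{k-1}(u)=-\mu(Lu)_k,\qquad Q(u,w)=\sum_{k=0}^NF_k(u)(w_{k+1}-w_k).
\end{equation}
The critical point equations read $(Lz)_i=\nabla G(z_i)$. Hence
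\begin{equation}\label{lip}
|(Lz)_i|\le A,\qquad |(Lz)_i-(Lz)_j|\le2A|s_i-s_j| .
\end{equation}
The number $T_k=F_k(s)$ is the tension across the $k$-th gap. With $T=Q(s,s)=\sum T_kh_k$, formulas (\ref{flux}) and (\ref{lip}) give
\begin{equation}\label{tension}
T_k=T+O(M).
\end{equation}

\begin{lemma}\label{energy}
Let $\ep=\max_k|v_{k+1}-v_k|/h_k$ and $\chi=(1+\ep^2)^{3/2}<2$. Then
\[
c/\chi\le T\le E(z)\le\chi c+O(M).
\]
\end{lemma}

{\bf Proof.} Write $\delta_{ij}=s_j-s_i$, $\delta^0_{ij}=s^0_j-s^0_i$ and $S=\sum'\mu_i\mu_j/\delta_{ij}$. Then $S\ge c$ by the choice of $\mu$. From $\delta_{ij}^3\le r_{ij}^3\le\chi\delta_{ij}^3$ we get $S/\chi\le T\le E(z)\le S$. By (\ref{flux}), (\ref{tension}) and the Cauchy--Schwarz inequality,
\[
S+O(M)\ \ge\ T+O(M)=Q(s,s^0)\ \ge\ \frac1\chi\psum\frac{\mu_i\mu_j\delta^0_{ij}}{\delta_{ij}^2}\ \ge\ \frac{S^2}{\chi c}.
\]
Dividing by $S\ge c$ gives $S\le\chi c+O(M)$. \hb

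The next lemma is the main estimate. Its third step adapts Conley's comparison of the equations of two neighboring bodies.

\begin{lemma}\label{linear}
Suppose $u_0=u_{N+1}=0$, and $f=Lu$ satisfies $|f_i|\le1$ and $|f_i-f_j|\le|s_i-s_j|$ for $1\le i,j\le N$. Then
\[
\sigma:=\max_{0\le k\le N}\frac{|u_{k+1}-u_k|}{h_k}=O(M^{1/4}).
\]
\end{lemma}

{\bf Proof.} As $M\to0$, it suffices to prove $\sigma=O(M^{1/4})(1+\sigma)$.

{\it Step 1. The size of $u$.} By (\ref{flux}), the numbers $F_k(u)$ differ from each other by at most $M$. Their weighted mean is
\[
\sum_kF_k(u)h_k=Q(u,s)=\sum_kT_k(u_{k+1}-u_k)=O(M)\sigma ,
\]
where we used (\ref{tension}) and $u_0=u_{N+1}$. Thus
\begin{equation}\label{Fu}
F_k(u)=O(M)(1+\sigma)\qquad\text{for all }k.
\end{equation}
Fix $1\le l\le N$, and put $\tilde s_i=s_{\min(i,l)}$ and $\tilde u_i=u_{\min(i,l)}$. By (\ref{flux}), (\ref{tension}) and (\ref{Fu}),
\[
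Q(u,\tilde s)=O(M)(1+\sigma),\qquad Q(s,\tilde u)=Tu_l+O(M)\sigma .
\]
In the sums defining these two quantities, only the terms with $i<l<j$ can differ. Separating the pairs with $\delta_{ij}\le M^{1/2}$ from the others, we get
\[
|Q(u,\tilde s)-Q(s,\tilde u)|\le2\sigma\psum_{i<l<j}\kappa_{ij}\delta_{ij}^2
\le2\sigma\Big(M^{1/2}T_l+M^{-1/2}\psum\mu_i\mu_j\Big).
\]
By (\ref{M}) and Lemma \ref{energy}, it follows that
\begin{equation}\label{sup}
u_l=O(M^{1/2})(1+\sigma).
\end{equation}

{\it Step 2. The two end gaps.} Let $\psi_i=s_i(1-s_i)$, so that
\[
\psi_i-\psi_j=(1-2s_i)(s_i-s_j)+(s_i-s_j)^2 .
\]
Use (\ref{lip}) for the first term, and keep only $j=0$ and $j=N+1$ in the second. This gives
\[
(L\psi)_i\ge-A+\frac12\Big(\frac{m_1}{s_i}+\frac{m_2}{1-s_i}\Big)\ge-A+\frac{\min(m_1,m_2)}{2\psi_i}.
\]
Let $\gamma=\max_{1\le i\le N}|u_i|/\psi_i$ be attained at $i$. For a suitable sign, $\gamma\psi\mp u$ is nonnegative and vanishes at $i$. Hence $\gamma(L\psi)_i\le\pm f_i\le1$. If $\psi_i\le M^{1/4}$, this yields $\gamma=O(M^{1/4})$. Otherwise (\ref{sup}) yields $\gamma=O(M^{1/4})(1+\sigma)$. Since $|u_1|\le\gamma h_0$ and $|u_N|\le\gamma h_N$, we are done if $\sigma$ is attained at $k=0$ or $k=N$.

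{\it Step 3. An interior gap.} Now let $\sigma$ be attained at some $1\le k\le N-1$. Changing the sign of $u$ if necessary, assume $u_{k+1}-u_k=\sigma h_k$. Then $w=\sigma s-u$ is nondecreasing from $0$ to $\sigma$, and $w_k=w_{k+1}$. Therefore
\[
(Lw)_k-(Lw)_{k+1}=\sum_{j\ne k,k+1}\mu_j(w_k-w_j)\big(r_{kj}^{-3}-r_{k+1,j}^{-3}\big).
\]
Put $\rho_j=\max(r_{kj},r_{k+1,j})$. By (\ref{mono}), every term on the right is nonnegative, and $|r_{kj}^{-3}-r_{k+1,j}^{-3}|\ge h_k/\rho_j^4$. By (\ref{lip}), the left side is at most $(1+2A\sigma)h_k$. Hence
\begin{equation}\label{conley}
\sum_{j=0}^{N+1}\frac{\mu_j|w_j-w_k|}{\rho_j^4}\le1+2A\sigma .
\end{equation}

We use this to bound $F_k(w)$. For $i\le k<j$ we have $r_{ij}\ge\max(\rho_i,\rho_j)$ by (\ref{mono}). If $r_{ij}\le M^{1/4}$, then
\[
\kappa_{ij}(w_j-w_i)\le M^{1/4}\mu_i\mu_j\Big(\frac{|w_i-w_k|}{\rho_i^4}+\frac{|w_j-w_k|}{\rho_j^4}\Big).
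\]
The total mass is bounded, so by (\ref{conley}) these pairs contribute $O(M^{1/4})(1+\sigma)$ to $F_k(w)$. The remaining pairs contribute at most $\sigma M^{-3/4}\sum'\mu_i\mu_j=O(M^{1/4})\sigma$.

On the other hand, (\ref{tension}) and (\ref{Fu}) give $F_k(w)=\sigma T+O(M)(1+\sigma)$. Since $T\ge c/2$, we conclude that $\sigma=O(M^{1/4})(1+\sigma)$. \hb

{\bf Proof of Proposition \ref{chain}.} By (\ref{lip}), Lemma \ref{linear} applies to each component of $v/(2A)$. This proves the first part of (i), and the second follows from Lemma \ref{energy}.

For sequences $\eta$ vanishing at both ends we have $Q(u,\eta)=\mu\sum\eta_i(Lu)_i$, and $Q$ is positive definite on such sequences. So there is a unique $u$ with $u_0=u_{N+1}=0$ and $Lu=1$. It is positive at $1,\ldots,N$, because $(Lu)_i\le0$ wherever $u$ takes its minimum. By Lemma \ref{linear}, $u_i=O(M^{1/4})$.

Let $\xi$ vanish at both ends, and put $\eta_i=\xi_i^2/u_i$ for $1\le i\le N$, with $\eta_0=\eta_{N+1}=0$. Then $(u_i-u_j)(\eta_i-\eta_j)\le(\xi_i-\xi_j)^2$ for every pair. Hence $Q(\xi,\xi)\ge Q(u,\eta)=\mu\sum\xi_i^2/u_i$, and so
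\begin{equation}\label{poinc}
\mu\sum_{i=1}^N\xi_i^2\le O(M^{1/4})\,Q(\xi,\xi).
\end{equation}

Now let $\xi=(\xi^\parallel,\xi^\perp)$ be a variation of $z$, split according to $\R\times\R^{d-1}$. Write $Q(\xi)$ for the sum of $Q$ over its components. By (i), every $z_j-z_i$ with $i<j$ makes an angle $O(M^{1/4})$ with the axis. Using (\ref{hess}) for $E$ and (\ref{poinc}) for the terms with $G$, we obtain
\[
D^2E_G(\xi)=2Q(\xi^\parallel)-Q(\xi^\perp)+O(M^{1/4})\,Q(\xi).
\]
Relative to the inner product $Q$, the Hessian thus has $N$ eigenvalues close to $2$ and $(d-1)N$ close to $-1$. This is (ii). Finally $Q(\xi)\ge\mu|\xi|^2$ by (\ref{poinc}), which gives (iii). \hb

\subsection{The reduction}\label{red}

We consider Newtonian systems with additional links:
\begin{equation}\label{mixed}
W(x)=\frac\lambda2\sum_\alpha m_\alpha|x_\alpha|^2+\sum_{\alpha<\beta}\frac{m_\alpha m_\beta+c_{\alpha\beta}}{|x_\alpha-x_\beta|},
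\qquad \lambda>0,\quad m_\alpha>0,\quad c_{\alpha\beta}\ge0 .
\end{equation}
The links are the segments with $c_{\alpha\beta}>0$, and regularity again means (R1)--(R3).

\begin{proposition}\label{replace}
Suppose $W$ has a regular critical point $x^*$ and $c_{12}>0$. For every large $N$, delete this link and add $N$ bodies of a suitable common mass, with no new links. The resulting function $\tilde W$, again of the form (\ref{mixed}), has a regular critical point with $p(\tilde W)=p(W)+N$.
\end{proposition}

{\bf Proof.} Let $c=c_{12}$, and choose the common mass $\mu$ as in Section \ref{choice}. Let $B$ be a small closed ball around $x^*$ in a slice transverse to the rotations. For $x\in B$ put $r(x)=|x_1-x_2|$. Choose similarities $\Lambda_x$ of $\R^d$, depending smoothly on $x$, which send $(0,0)$ to $x_1$ and $(1,0)$ to $x_2$. By (R3), we may take $B$ and $\ep_0$ so small that $\Lambda_x(\Omega)$ contains no $x_\alpha$ with $\alpha\ge3$. Writing the new positions as $\Lambda_xz_i$, we have
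\begin{gather*}
\tilde W(x,z)=W(x)+\frac{E(z)-c}{r(x)}+\mu\sum_{i=1}^Ng(z_i,x),\\
g(\zeta,x)=\frac\lambda2|\Lambda_x\zeta|^2+\sum_{\alpha\ge3}\frac{m_\alpha}{|\Lambda_x\zeta-x_\alpha|}.
\end{gather*}
The function $g$ is smooth near $\Omega\times B$ and does not depend on $N$. In the rest of the proof, constants may depend on $g$, $r$ and $B$.

For $(\tau,x)\in[0,1]\times B$ put $G=\tau r(x)g(\cdot,x)$. These functions satisfy our assumption on $G$ with one common $A$. Let $\Sigma$ be the set of $(\tau,x,z)$ such that $z$ is an admissible critical point of $E_G$. By Proposition \ref{chain}(i), $E$ is bounded on $\Sigma$. This excludes collisions in the limit, so $\Sigma$ is compact. By (i) and (ii), the admissibility inequalities are strict on $\Sigma$ and the critical points are nondegenerate.

Hence $\Sigma\to[0,1]\times B$ is a local homeomorphism and, by compactness, a covering. It is nonempty, since $(s^0,0)$ is critical for $\tau=0$. The base is simply connected, so the covering has a section. At $\tau=1$ we obtain a smooth family $z(x)$ of nondegenerate critical points of $\tilde W(x,\cdot)$, each with $N$ positive directions.

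Let $\hat W(x)=\tilde W(x,z(x))$. At $z=z(x)$, Proposition \ref{chain}(i) gives
\[
\tilde W_x=\nabla W+O(M^{1/2}),\qquad \tilde W_{xx}=D^2W+O(M^{1/2}).
\]
The critical point equations give $\partial E/\partial z_i=O(\mu)$. So each block $\tilde W_{xz_i}$ is $O(\mu)$, and $\|\tilde W_{xz}\|=O(\mu\sqrt N)$. By Proposition \ref{chain}(iii),
\[
\tilde W_{xz}\tilde W_{zz}^{-1}\tilde W_{zx}=O(\mu^2N/\mu)=O(M).
\]
By Section \ref{elem}(c), the gradient and Hessian of $\hat W$ therefore converge uniformly on $B$ to those of $W$ as $N\to\infty$. So $\hat W$ has a nondegenerate critical point tending to $x^*$, with $p(\hat W)=p(W)$. By (b) and (c), $\tilde W$ has a critical point satisfying (R1), (R2) and $p(\tilde W)=p(W)+N$.

It remains to check (R3). The new bodies lie in a double cone of aperture $O(M^{1/4})$ with axis $[x_1,x_2]$, and they differ from its two vertices. Each remaining link either keeps a positive distance from the axis, or meets it at an end under a nonzero angle. So for large $N$ it contains no new body. The conditions on the old bodies persist because they are open. \hb

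Now we can give the

{\bf Proof of Theorem \ref{T2}.} In (\ref{mixed}) take the $c_{ij}$ of the network, together with $\lambda=1/\delta$ and $m_i=\delta w_i+\delta^2$. As $\delta\to0$, we have $W\to W_0$ in $C^2$ near the given critical point. Fix $\delta$ so small that $W$ has a regular critical point with $p(W)=p(W_0)$.

Remove the links one at a time by Proposition \ref{replace}. Each step raises $p$ by the number of bodies added. In the last step $N$ may be any large integer, so every large total $n$ occurs. The final function is $\frac\lambda2\sum m_i|x_i|^2+U$, and it has a regular critical point with $p=p(W_0)+n-n_0$. The theorem follows from (\ref{pphi}). \hb

\section{The three-dimensional case}

We construct a network in $\R^3$ with $n_0=11$ and $p=13$. It is a flexible tetrahedral star, together with six weightless points close to its center.

\subsection{The star}

Let
\[
W_*(x_0,\ldots,x_4)=\sum_{i=1}^4\Big(\frac{|x_i|^2}2+\frac1{|x_i-x_0|}\Big).
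\]
Every point of
\[
Z=\{x_0=0,\ \ |x_1|=\cdots=|x_4|=1,\ \ x_1+x_2+x_3+x_4=0\}
\]
is critical. We work near the regular tetrahedra, where $Z$ is a manifold of dimension $5$.

For a variation $\xi$, put $\zeta_i=\xi_i-\xi_0$ and $\bar\zeta=\frac14\sum_{i=1}^4\zeta_i$. At a point of $Z$,
\begin{align*}
D^2W_*(\xi)&=\sum_{i=1}^4\Big(|\zeta_i+\xi_0|^2+3\<x_i,\zeta_i\>^2-|\zeta_i|^2\Big)\\
&=4|\xi_0+\bar\zeta|^2+3\sum_{i=1}^4\<x_i,\zeta_i\>^2-4|\bar\zeta|^2 .
\end{align*}
The ten linear forms in the last line are independent, because the planes $x_i^\perp$ together span $\R^3$. So the Hessian has $7$ positive and $3$ negative eigenvalues, and its kernel is $TZ$.

On $Z$ we have $1=|x_1+x_2+x_3|^2$, which gives $\<x_1,x_2\>+\<x_1,x_3\>+\<x_2,x_3\>=-1$. This means that $x_1+x_2\perp x_1+x_3$. In the same way, all three vectors $x_1+x_2$, $x_1+x_3$, $x_1+x_4$ are mutually orthogonal. They determine the configuration, and their squared lengths $t_1,t_2,t_3$ satisfy
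\begin{equation}\label{t}
t_1+t_2+t_3=4 .
\end{equation}
Thus the $t_l$, subject to (\ref{t}), are local coordinates on $Z$ modulo rotations. The regular tetrahedron is $t_l=4/3$.

\subsection{Six points near the center}

For $1\le i<j\le4$ and small $\eta>0$, introduce a weightless point $y_{ij}$ with energy
\[
\Gamma_{ij}=\frac{\eta^2}{|y_{ij}-x_0|}+\frac1{|y_{ij}-x_i|}+\frac1{|y_{ij}-x_j|}.
\]
For $x\in Z$ put $b=x_i+x_j\ne0$ and $y_{ij}=\eta Y$. Then
\[
\frac{\Gamma_{ij}-2}{\eta}=\frac1{|Y|}+\<b,Y\>+O(\eta),
\]
and the right side is smooth in $(\eta,x,Y)$ up to $\eta=0$, for $Y$ in a compact set not containing $0$.

The limit function has the critical point $Y=b/|b|^{3/2}$, with critical value $2|b|^{1/2}$. Its Hessian there has the eigenvalues $|b|^{3/2}(2,-1,-1)$. Therefore, for small $\eta$, the function $\Gamma_{ij}$ has a nondegenerate critical point $y_{ij}(x)$ with exactly one positive direction. By local uniqueness and the reflection symmetries of $\Gamma_{ij}$, this point lies on the ray through $b$. Hence it is interior to the triangle $x_0x_ix_j$.

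Let $\hat\Gamma(x)$ be the sum of the six critical values. As $x_3+x_4=-(x_1+x_2)$, and similarly for the other pairs, on $Z$ we have
\begin{equation}\label{Gamma}
\frac{\hat\Gamma-12}{\eta}=4\big(t_1^{1/4}+t_2^{1/4}+t_3^{1/4}\big)+O(\eta)
\end{equation}
in $C^2$. The main term is strictly concave, with a nondegenerate maximum at $t_l=4/3$ under the constraint (\ref{t}).

Now we can give the

{\bf Proof of Theorem \ref{T3}.} By (\ref{Gamma}), we can fix $\eta$ so that $\hat\Gamma|_Z$ has a local maximum near the regular tetrahedron which is nondegenerate modulo rotations. The maps $y_{ij}(x)$ and $\hat\Gamma$ extend to a neighborhood of this point in $(\R^3)^5$ by the implicit function theorem. Consider the network
\[
W_0=W_*+\ep\sum_{i<j}\Gamma_{ij}
\]
of $11$ points. Eliminating the $y_{ij}$ by Section \ref{elem}(c) removes $6$ positive directions and leaves $W_*+\ep\hat\Gamma$. By (b) and (d), for small $\ep>0$ this function has a critical point, nondegenerate modulo rotations, with $7+0$ positive directions. So $W_0$ has a critical point satisfying (R1), (R2) and $p(W_0)=13$.

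In the limit $\ep\to0$, the links are the four segments $[x_0,x_i]$ and, in each triangle $x_0x_ix_j$, the three segments from an interior point to the vertices. These six triangles meet only along the segments $[x_0,x_i]$. So (R3) holds in the limit, and therefore for small $\ep$.

For every large $n$, Theorem \ref{T2} now gives a nondegenerate nonplanar central configuration with
\[
\phi^+=n-11+13-4=n-2 .
\]
Its index is $(3n-4)-3-(n-2)=2n-5$. \hb

\section{The higher-dimensional case}

For $d\ge4$ the function $1/|y|$ is strictly superharmonic. A weightless point held by links can then sit at a local maximum, where it adds a body but no positive direction.

{\bf Proof of Theorem \ref{T4}.} Let $x_0,\ldots,x_d\in\R^d$ have barycenter $\bar x$, and put
\[
W_*=\frac12\sum_i|x_i|^2+\sum_{i<j}\frac1{r_{ij}}
=\frac{d+1}2|\bar x|^2+\sum_{i<j}\Big(\frac{r_{ij}^2}{2(d+1)}+\frac1{r_{ij}}\Big).
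\]
Near a simplex, $\bar x$ and the $r_{ij}$ are coordinates on a slice transverse to the rotations. So the regular simplex $x^*$ centered at $0$ with sides $(d+1)^{1/3}$ is a minimum, nondegenerate modulo rotations, and $p(W_*)=d+\binom{d+1}2$.

Let $J=\binom d2+K$. Choose points $y_1^*,\ldots,y_J^*$ close to $0$ such that no four of the points $x_i^*,y_l^*$ are coplanar. Let $\beta_{li}>0$ be the barycentric coordinates of $y_l^*$, and define
\[
V_l(x,y)=\sum_{i=0}^d\frac{\beta_{li}\,|y_l^*-x_i^*|^3}{|y-x_i|}.
\]
At $(x^*,y_l^*)$ the gradient in $y$ is $\sum_i\beta_{li}(x_i^*-y_l^*)=0$. The Hessian in $y$ is
\[
\sum_{i=0}^d\beta_{li}\big(3u_{li}u_{li}^T-I\big),\qquad u_{li}=\frac{x_i^*-y_l^*}{|x_i^*-y_l^*|}.
\]
As $y_l^*\to0$, this matrix tends to $(\frac3d-1)I$, which is negative definite because $d\ge4$. So we may assume that each $y_l^*$ is a nondegenerate local maximum of $V_l(x^*,\cdot)$.

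Consider the network $W_0=W_*+\ep\sum_{l=1}^JV_l(x,y_l)$ of $n_0=d+1+J$ points. Eliminating the $y_l$ by Section \ref{elem}(c) removes no positive direction and leaves a perturbation of $W_*$ of order $\ep$. Hence, for small $\ep>0$, there is a critical point near $(x^*,y^*)$ satisfying (R1), (R2) and $p(W_0)=d+\binom{d+1}2$. Condition (R3) holds because no four of the points are coplanar.

For every large $n$, Theorem \ref{T2} gives a nondegenerate central configuration spanning $\R^d$ with
\[
\phi^+=n-(d+1+J)+\binom{d+1}2-1=n-2-K .
\]
Since $\dim\E=d(n-1)-1$ and the kernel has dimension $\binom d2$, its index is
\[
\phi^-=d(n-1)-1-\binom d2-(n-2-K)=(d-1)(n-2)-\binom{d-1}2+K .
\]
This completes the proof. \hb

\end{document}
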